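\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\eps}{\varepsilon}

\title{Heat kernel estimates on spaces with varying Hausdorff and walk dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove matching two-sided heat kernel estimates, for all times and all pairs of points, on a space made of two pieces with arbitrary Hausdorff and walk dimensions. The pieces are glued along an Ahlfors regular interface, which may be unbounded and fractal. The constants do not depend on the conductivities and densities of the pieces. The estimates show that the interface has its own spectral dimension and that the heat kernel can have polynomial tails, although the process is continuous. They also show that the heat kernel is not stable under bounded perturbations of the Dirichlet form.
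\end{abstract}

\section{Introduction}
On a homogeneous space the heat kernel is well understood. Gaussian estimates are equivalent to volume doubling and the Poincar\'e inequality \cite{G,S}. Sub-Gaussian estimates, which hold on many fractals \cite{BP,BB}, have a similar characterization \cite{BBK}. Neither theory applies when spaces of different dimension are joined. Chen and Lou \cite{CL} treated a plane with a half-line attached. Ooi \cite{O} treated $\R^d$ and $\R^{d'}$, with a ball in each collapsed to a common point $a^*$. The following is a typical result, in which $\rho$ is the geodesic distance.

\begin{Thm}[\cite{O}]
Let $d\ge d'\ge3$. Then $p(t,a^*,a^*)\approx t^{-1/2}\wedge t^{-d'/2}$. For large $t$, $x$ in the $d$-dimensional part and $y$ in the $d'$-dimensional part,
$$p(t,x,y)\asymp\Big(\frac1{t^{d'/2}|x|^{d-2}}+\frac1{t^{d/2}|y|^{d'-2}}\Big)e^{-\rho(x,y)^2/t}.$$
\end{Thm}

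We write $f\approx g$ if $cg\le f\le Cg$. We write $f\asymp g$ if, in addition, the arguments of exponentials may be multiplied by different constants in the two bounds. The constants $c,C,N$ may change from line to line.

In this model, as on manifolds with ends \cite{GS,GIS}, the junction is compact and all pieces have the same space-time scaling. Non-compact junctions with Gaussian scaling were studied in \cite{GI,DS}. Diffusions moving between pieces with \emph{different} walk dimensions were constructed by Lindstr\o m \cite{Lin}, Kumagai \cite{K}, Hambly and Kumagai \cite{HK}, and Hino and Kumagai \cite{HiK}. Short time bounds and large deviations for such ``fractal fields'' were obtained in \cite{HK}. To our knowledge, matching bounds near an extended interface have not been found. We obtain them here for two pieces.

Let $(E,\rho)$ be a proper geodesic space which is the union of two unbounded closed sets $E_1,E_2$. Put $\Gamma=E_1\cap E_2$, $\Omega_i=E_i\setminus\Gamma$ and $\Omega=\Omega_1\cup\Omega_2$. We call $\delta(x)=\rho(x,\Gamma)$ the \emph{depth} of $x$, and put $\delta_i=\delta{\bf 1}_{\Omega_i}$. We fix a nearest point $\bar x\in\Gamma$ to $x$. Throughout, $\{i,j\}=\{1,2\}$. We assume the following.

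\begin{enumerate}[label={\upshape(A\arabic*)}]
\item $E_i$ carries a measure $m_i$ with $m_i(B(x,u))\approx u^{d_i}$ for $x\in E_i$, $u>0$. It also carries a strongly local regular Dirichlet form $(\cE_i,\cF_i)$ whose heat kernel is $\asymp t^{-d_i/\beta_i}\exp(-(\rho(x,y)^{\beta_i}/t)^{1/(\beta_i-1)})$, where $\beta_i\ge2$.
\item $\Omega_i$ is dense in $E_i$ and uniform. That is, any $x,y\in\Omega_i$ are joined in $\Omega_i$ by a unit speed curve $\gamma$ of length $\ell\le C\rho(x,y)$ with $\delta(\gamma(s))\ge c(s\wedge(\ell-s))$.
\item $\Gamma$ carries a measure $\nu$ with $\nu(B(z,u))\approx u^{d_0}$ for $z\in\Gamma$, $u>0$, where $d_0\ge0$ and $\alpha_i:=\beta_i-d_i+d_0>0$.
\end{enumerate}
The condition $\alpha_i>0$ says that $\Gamma$ is not polar in $E_i$. Examples are two Euclidean media separated by a Lipschitz graph or a Koch curve, and a quadrant attached to the unbounded Sierpi\'nski carpet along an edge.

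\begin{Def}\label{def}
Let $\mu_i,\kappa_i>0$. The glued diffusion $X$ with these parameters is the process associated with the closure of $\cE=\kappa_1\cE_1+\kappa_2\cE_2$, defined on $\{f\in C_c(E): f|_{E_i}\in\cF_i\}$, in $L^2(E;m)$, where $m=\mu_1m_1+\mu_2m_2$.
\end{Def}
In Section \ref{pre} we show that $X$ exists and has a continuous heat kernel $p(t,x,y)$. \emph{All constants in our estimates are independent of $\mu_i$ and $\kappa_i$.}

The volume, conductance and time scale of $E_i$, and its share of the total conductance, are
$$V_i(u)=\mu_iu^{d_i},\quad\Lambda_i(u)=\kappa_iu^{d_i-\beta_i},\quad\Psi_i=\frac{V_i}{\Lambda_i},\quad\eps_i=\frac{\Lambda_i}{\Lambda},\quad\text{where }\Lambda=\Lambda_1+\Lambda_2.$$
Given $t>0$, let $r_i=r_i(t)=\Psi_i^{-1}(t)$. Name the two indices $S$ (slow) and $F$ (fast) so that $r_S\le r_F$; the names may depend on $t$. Put
$$r=r_S,\qquad R=r_F\wedge r\,\eps_S(r)^{-1/\alpha_F},\qquad\phi_i(u)=(u/r_i)^{\beta_i/(\beta_i-1)},$$
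and let $D_t=\{x:\delta_1(x)\ge r_1\text{ or }\delta_2(x)\ge r_2\}$ be the set of \emph{deep} points.

Let $h_i$ be a harmonic profile of $\Omega_i$: a continuous function on $E$ which is positive and harmonic in $\Omega_i$ and zero elsewhere. It depends on $E_i$ and $\Gamma$ only. For a half-space, $h_i=\delta_i$. Put $h_i(x,u)=\sup_{B(\bar x,u)}h_i$ and
\begin{align*}
a_i(x)&=1\wedge\frac1{h_i(x,r)}\Big(h_i(x)+\int_{\delta(x)\wedge(r/2)}^r\eps_i(u)h_i(x,u)\frac{du}u\Big),\\
a_i(x,u)&=a_i(x)\Big(1\wedge\frac{h_i(x,R\vee\delta_i(x))}{h_i(x,u)}\Big)\qquad(u\ge r).
\end{align*}
Finally, for $x\in E$ and $y\in\Omega_l$, put $e_i=\delta_j(x)+\delta_j(y)$ and
\begin{gather*}
A_i(t,x,y)=\frac1t\int_{(\rho(x,y)\vee r_l)\wedge r_i}^{2r_i}\frac{a_i(x,u)a_i(y,u)}{\Lambda_i(u)}\frac{du}u,\\
\Phi_i(t,x,y)=\phi_i(\rho(x,y)+e_i)+\phi_j(e_i),\qquad k(t,x,y)=A_1e^{-\Phi_1}+A_2e^{-\Phi_2}.
\end{gather*}

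Our main result is the following.

\begin{Thm}[{\bf Global estimates}]\label{main}
Assume {\rm(A1)--(A3)}. The following hold for all $t>0$.
\begin{enumerate}
\item For $x\in E$ and $y\in D_t$, $\quad p(t,x,y)\asymp k(t,x,y)$.
\item For all $x,y\in E$, $$p(t,x,y)\asymp\int_{D_t}k(t,x,w)\,k(t,y,w)\,m(dw).$$
\end{enumerate}
\end{Thm}

Roughly, $a_i(x,u)$ is the probability of reaching depth $u$ in $\Omega_i$ by time $t$, and the $i$-th term of $k$ is the heat carried through $E_i$. The length $R$ is the distance that the process travels along $\Gamma$ before the slow piece traps it. We prove the lower bounds in Section \ref{low} and the upper bounds in Section \ref{up}. The next three statements are derived in Section \ref{cor}.

\begin{Cor}[{\bf On-diagonal estimates on the interface}]\label{diag}
Let $\mu_i=\kappa_i=1$, $\beta_1<\beta_2$, $\gamma=\alpha_1/\beta_1$, $z\in\Gamma$ and $t\le1$.
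\begin{enumerate}
\item If $\alpha_1\ge\alpha_2$, then $p(t,z,z)\approx t^{-d_1/\beta_1}$.
\item If $\alpha_1<\alpha_2$, then $R\approx t^{1/\beta_2}\wedge t^{\gamma/\alpha_2}$ and
$$p(t,z,z)\approx\frac{R^{\alpha_2-d_0}}t+t^{-1-\gamma}\int_{t^{1/\beta_1}}^{2R}u^{2\alpha_2-d_0}\frac{du}u .$$
\end{enumerate}
\end{Cor}
For instance, suppose that $\gamma\ge\alpha_2/\beta_2$ in (ii). Then $p(t,z,z)$ is of order $t^{-1+\gamma-\gamma d_0/\alpha_2}$, $t^{-1-\gamma}\log(2/t)$ or $t^{-1-\gamma+(2\alpha_2-d_0)/\beta_1}$, according as $d_0$ is less than, equal to or greater than $2\alpha_2$. In general the exponent belongs to neither piece.

\begin{Cor}[{\bf Polynomial tails}]\label{tail}
Let $x,y\in\Omega_S$ have depths in $[r,Cr]$, and let $R\le\rho:=\rho(x,y)\le r_F$. Then
$$p(t,x,y)\asymp\frac{e^{-\phi_S(\rho)}}{V_S(r)}+\frac{\eps_F(r)^2}{t\Lambda_F(\rho)}\,\frac{h_F(x,R)h_F(y,R)}{h_F(x,\rho)^2}.$$
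\end{Cor}
For two half-spaces of $\R^d$ with $\kappa_S\ge\kappa_F$, the second term is of order $\kappa_F(\kappa_S\mu_S)^{-1}|x-y|^{-d}$. So Theorem \ref{main} also says what replaces Aronson's estimate in a two-phase conductor of arbitrary contrast.

\begin{Cor}[{\bf Instability}]\label{inst}
There are two glued diffusions satisfying {\rm(A1)--(A3)}, on the same $(E,\rho,m)$ and with comparable Dirichlet forms, whose heat kernels $p,\tilde p$ do not satisfy $p(t,x,y)\le C\tilde p(ct,x,y)$ for any constants $C,c>0$.
\end{Cor}
Thus no formula involving only distances, volumes and capacities can replace the one in Theorem \ref{main}.

We close with some remarks on the method. As in \cite{GS,CL,O}, we decompose paths by hitting times. Here, however, there is no central point, and the harmonic measures of the two sides may be mutually singular. We therefore follow the process through dyadic depths, using $h_i$ as a test function. We then show that paths which avoid $D_t$ contribute no more than the others, up to a constant. Harmonic profiles were used for Dirichlet heat kernels in \cite{GyS,Li} and for boundary traces in \cite{KM}; see also \cite{CC}. Our cutoff functions come from the extension method of Jones \cite{J}, in the form used by Murugan \cite{M}. We do not treat three or more pieces. The collapsed balls of \cite{CL,O} are also outside (A1).

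\section{Preliminary}\label{pre}
From now on the parameters are absorbed in $m_i$ and $\cE_i$. We write $\cE_i(f;\cdot)$ for the energy measure and $f_B$ for the mean value. Functions are taken quasi-continuous. Let $\sigma_K$ be the entrance time of $K$, $\sigma_u=\sigma_{\{\delta\ge u\}}$ and $X_T^*=\sup_{s\le T}\rho(X_0,X_s)$. For $y\in\Omega$ and $u\le\delta(y)$, put $Q(y,u)=\overline B(y,u/20)$.

By (A2), $E_i$ is quasiconvex. If $\delta(x)\le u$, there is a point $x_u^i\in\Omega_i$ of depth $u$ within distance $Cu$ of $x$. In particular $m(\Gamma)=0$. We use the following consequences of (A1), valid in $E_i$ for some $\theta>0$ \cite{BBK}.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item For $B=B(x,u)$, $\int_B|f-f_B|^2dm_i\le C\Psi_i(u)\cE_i(f;B(x,Cu))$.
\item There is a cutoff function $\varphi$ for $B(x,u)\subset B(x,2u)$ such that $|\varphi(y)-\varphi(y')|\le C(\rho(y,y')/u)^\theta$ and
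\begin{equation}\label{morrey}\cE_i(\varphi;B(y,v))\le C(v/u)^\theta\Lambda_i(v)\qquad(y\in E_i,\ v\le u).\end{equation}
\item In balls of radius $u$, at time scale $\Psi_i(u)$, the parabolic Harnack inequality and the near-diagonal lower bound for the killed heat kernel hold.
\end{enumerate}
By the Feynman--Kac formula, (F3) survives the addition of a potential of size $O(1/\Psi_i(u))$. Chaining (F3) along the curves of (A2) gives the following, which we call \emph{climbing}.
\begin{enumerate}[label={\upshape(F4)}]
\item Let $x\in\Omega_i$ and $u\ge\delta(x)$. With probability at least $c(\delta(x)/u)^N$, the process reaches depth $u$ by time $\Psi_i(u)$ without leaving $\Omega_i\cap B(x,Cu)$.
\end{enumerate}

The first lemma is a trace inequality of Adams type.

\begin{Lem}\label{trace}
Let $v\le u$, and let $\eta$ be a measure on $E_i$ with $\eta(B(x,\varrho))\le C(\varrho/u)^\theta\Lambda_i(\varrho)$ for all $x\in E_i$, $\varrho\le u$. Let $Z\subset B(z,u)\cap E_i$. Suppose that each $x\in Z$ is within distance $Cv$ of a ball $B$ of $E_i$, of radius $\approx v$, with $|f(x)-f_B|\ge\ell$. Then
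$$\eta(Z)\le C\Big(\frac vu\Big)^c\Lambda_i(u)\Big(\frac{\cE_i(f;B(z,Cu))}{\ell^2\Lambda_i(u)}\Big)^{1+c}.$$
\end{Lem}
\begin{proof}
Let $f$ be continuous and $x\in Z$. Compare the means of $f$ over $B$ and the balls $B(x,2^{-n}v)$ by (F1). This gives $\varrho\le v$ with
$$e(x):=\ell^{-2}\cE_i(f;B(x,C\varrho))\ge c(\varrho/u)^{\theta/4}\Lambda_i(\varrho).$$
In particular $\varrho/u\le C(e(x)/\Lambda_i(u))^c$. Hence
$$\eta(B(x,5C\varrho))\le C(\varrho/u)^{3\theta/4}e(x)\le C(v/u)^{\theta/4}e(x)\big(e(x)/\Lambda_i(u)\big)^c.$$
Sum over a disjoint subfamily given by the $5r$-covering lemma. The result shows that $\eta$ charges no set of zero capacity, so the general case follows by approximation.
\end{proof}

Since $\alpha_i>0$, we may take $\eta=\Lambda_i(u)u^{-d_0}\nu$, after decreasing $\theta$. So if $z\in\Gamma$, and $B\subset E_i$ is a ball of radius $\approx u$ within distance $Cu$ of $z$, then
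\begin{equation}\label{tr}
\nu\big(B(z,u)\cap\{|f-f_B|\ge\ell\}\big)\ge cu^{d_0}\ \Longrightarrow\ \cE_i(f;B(z,Cu))\ge c\ell^2\Lambda_i(u).
\end{equation}

\begin{Thm}\label{exist}
The closure in Definition \ref{def} is a strongly local regular Dirichlet form. For $z\in\Gamma$ and $u>0$, its domain contains a cutoff function for $B(z,u)\subset B(z,Cu)$ which satisfies \eqref{morrey} for both $i$.
\end{Thm}
\begin{proof}
The form is a restriction of the closed form $\cE_1\oplus\cE_2$, so it is closable. Once the cutoff functions are constructed, regularity follows from the Stone--Weierstrass theorem.

We may assume $\alpha_1\ge\alpha_2$, so that $\Lambda_2/\Lambda_1$ is nondecreasing. Let $f$ be the cutoff function of (F2) in $E_1$ for a ball $B(z,Cu)$ with $C$ large. For $0<\eta<u$, cover $E_2$ with bounded overlap by balls $B(x_n,u_n/100)$, where $u_n=\delta(x_n)\vee\eta$. Use (F2) to build a partition of unity $\psi_n$ subordinate to the doubled balls. Let $f_n$ be the mean of $f$ over $Q((x_n)^1_{u_n},u_n)$, and put $f^\eta=\sum f_n\psi_n$.

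If the supports of $\psi_n$ and $\psi_{n'}$ meet, then (A2) and (F1) give $|f_n-f_{n'}|^2\le C\cE_1(f;Z_n)/\Lambda_1(u_n)$. Here $Z_n$ consists of the points of $\Omega_1$ of depth $\approx u_n$ within distance $Cu_n$ of $x_n$. These sets have bounded overlap. Hence, for $z'\in\Gamma$ and $\eta\le v\le Cu$,
$$\cE_2(f^\eta;B(z',v))\le C\frac{\Lambda_2(v)}{\Lambda_1(v)}\cE_1(f;B(z',Cv))\le C(v/u)^\theta\Lambda_2(v).$$
For a ball $B(y,v)$ with $v$ small compared with $\delta(y)\vee\eta$, the same bound follows from $|f_n-f_{n'}|\le C(u_n/u)^\theta$ and (F2) for $\psi_n$.

The functions $f^\eta$ are equicontinuous and converge to $f$ on $\Gamma$ as $\eta\to0$. A uniform limit of a subsequence belongs to $\cF_2$, satisfies \eqref{morrey} by lower semicontinuity, and is the required extension of $f$.
\end{proof}

In $\Omega_i$, the process $X$ is the diffusion of $E_i$. Until the continuity of $p$ is established, statements about $\PP_x$ are meant for quasi every $x$. We write $G_U$ for the Green function of an open set $U$.

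Let $y\in\Omega_i$, $Q=Q(y,u)$ and $U\supset B(y,u/4)$. Suppose that $U$ contains no point of $\Omega_i$ of depth greater than $Cu$. By climbing, the mean time spent in $Q$ before leaving $U$ is at most $C\Psi_i(u)$. So the strong Markov property and (F3) give
\begin{equation}\label{green}
\PP_x(\sigma_Q<\sigma_{U^c})\approx\Lambda_i(u)\,G_U(x,y)\qquad\text{if }\rho(x,y)\ge u/10.
\end{equation}

\begin{Lem}\label{exit}
For all $x$ and $u$, $\ \EE_x\exp(cX^*_{\sigma_u}/u)\le C$ and $\EE_x\int_0^{\sigma_u}{\bf 1}_{\Omega_i}(X_s)ds\le C\Psi_i(u)$.
\end{Lem}
\begin{proof}
Let $z\in\Gamma$ and $v=Ju$ with $J$ large. Let $\varphi$ be the cutoff function of Theorem \ref{exist} for $B(z,v)\subset B:=B(z,Cv)$, and put $U=B\cap\{\delta<u\}$. Let $f$ be a bounded probability density supported in $U\cap B(z,v)$, and put $g=G_Uf$. Then
$$\int\PP_x(\sigma_{B^c}<\sigma_u)f(x)\,m(dx)\le\int\big(\varphi(x)-\EE_x\varphi(X_{\sigma_{U^c}})\big)f(x)\,m(dx)=\cE(g,\varphi).$$
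Write $g=\sum_{\ell\in2^{\mathbb Z}}g_\ell$ with $g_\ell=(g-\ell)_+\wedge\ell$. Both $g_\ell$ and $g\wedge\ell$ have energy at most $\ell$. Every point of $U$ is within distance $Cu$ of a ball of $E_i$ of radius $u$ on which $g=0$. So Lemma \ref{trace}, applied to $g\wedge\ell$ with $\eta=\cE_i(\varphi;\cdot)$ or $\eta=m_i/\Psi_i(v)$, gives
$$\ell\,\eta(g>\ell)\le C\min\{\ell\Lambda_i(v),\ J^{-c}(\ell\Lambda_i(v))^{-c}\}.$$
With the first choice, $|\cE_i(g,\varphi)|\le\sum_\ell(\ell\,\eta(g>\ell))^{1/2}\le CJ^{-c}$. Fix $J$ so that $\cE(g,\varphi)\le1/2$. With the second choice, $\int_{\Omega_i}g\,dm\le C\Psi_i(u)$.

Thus, from any point of $B(z,v)$, the process leaves $B$ before $\sigma_u$ with probability at most $1/2$. Its mean time in $\Omega_i$ before leaving $U$ is at most $C\Psi_i(u)$. Iterate by the strong Markov property.
\end{proof}

\begin{Lem}\label{cross}
There is $A>1$ such that the following hold for $z\in\Gamma$, $u>0$, $B=B(z,Au)$ and $Q^i=Q(z_u^i,u)$.
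\begin{enumerate}
\item $\PP_x(\sigma_{Q^i}<\sigma_{B^c})\ge c\eps_i(u)$ for $x\in B(z,u)$.
\item $G_B(x,y)\ge c/\Lambda(u)$ for $x\in B(z,u)$ and $y\in B(z,u)\cap\Omega$.
\item $\PP_x(\sigma_\Gamma<\sigma_{2u},\ X_{\sigma_{2u}}\in\Omega_i,\ X^*_{\sigma_{2u}}\le Cu)\ge c\eps_i(u)$ if $\delta(x)\le u$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) By Lemma \ref{exit} and Harnack chains, the process hits $Q^1\cup Q^2$ before leaving $B$ with probability at least $c$. So we may take $x=z_u^j$. By \eqref{green} and the symmetry of $G_B$, it suffices to treat the case $\Lambda_i(u)\ge\Lambda_j(u)$.

Choose $A_1$ so that \eqref{tr}, for the balls $Q^1$ and $Q^2$, involves only the energy in $B_1=B(z,A_1u)$. Let $U=\{\delta<2A_1u\}$ and $K=\{\delta_j=A_1u\}\cap\overline B(z,Ju)$. Put
$$b(x)=\PP_x(X_{\sigma_{U^c}}\in\Omega_i),\qquad f(x)=\PP_x(\sigma_K<\sigma_{U^c}),\qquad\omega=\sup_Kb.$$
By Lemma \ref{exit}, we can fix $J$ so that $f\ge1-b-1/4$ on $B_1$. The function $b\wedge f$ is excessive in $U$ and is dominated by the equilibrium potential $f$. Hence it has finite energy \cite[Section 2.3]{FOT}, and
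$$\cE(b\wedge f)\le\cE(b\wedge f,f)\le\omega\,{\rm Cap}_U(K)\le C\omega\Lambda_j(u).$$
By climbing, $b\ge c_1$ on $Q^i$ for some $c_1\in(0,1/4)$. By a Harnack chain, $b\le C\omega$ on $Q^j$.

Suppose that $C\omega\le c_1/2$. At each point of $\Gamma$, the function $b\wedge c_1$ differs by at least $c_1/4$ from its mean over $Q^1$ or from its mean over $Q^2$. So \eqref{tr} gives $\cE(b\wedge c_1;B_1)\ge c\Lambda_j(u)$. On $B_1\cap\{b<c_1\}$ we have $b=b\wedge f$. Therefore $\omega\ge c$ in all cases. Lemma \ref{exit} and Harnack chains in $\Omega_j$ and $\Omega_i$ now give (i), if $A$ is large.

(ii) Apply (i), for the index with the larger $\Lambda_i(u)$, to each of the two variables. Then use $G_B\ge c/\Lambda_i(u)$ on $Q^i\times Q^i$.

(iii) With probability at least $c$, the process follows the geodesic from $x$ to $\bar x$ into $B(\bar x,u/A^2)$. It then hits $\Gamma$ before leaving $B(\bar x,u/A)$ with probability at least $c$. Indeed, the path up to $\sigma_\Gamma$ depends on the parameters only through its speed, so we may apply (i) with parameters for which the other piece has the larger conductance. Finally apply (i) at scale $u/A$, and climb.
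\end{proof}

Lemma \ref{cross}(i) and (F3) give geometric decay of the oscillation of bounded harmonic functions. By Lemma \ref{exit}, resolvents of bounded functions are then H\"older continuous. The Nash inequalities of the two pieces add up, as in \cite{CL,O}, so the semigroup is ultracontractive. Hence $p(t,x,y)$ has a continuous version, and $X$ can be started from every point.

By \eqref{tr}, $\Omega_i$ satisfies the capacity density condition. For such uniform domains, the harmonic profile exists and has the following properties \cite{KM}. For $u\le v$,
\begin{gather}
h_i(x)\approx h_i(x,\delta(x))\quad(x\in\Omega_i),\qquad c\Big(\frac vu\Big)^\theta\le\frac{h_i(x,v)}{h_i(x,u)}\le C\Big(\frac vu\Big)^N,\label{h1}\\
h_i(x,u)\Lambda_i(u)\le Ch_i(x,v)\Lambda_i(v).\label{h2}
\end{gather}
Here \eqref{h1} combines Carleson's estimate, H\"older decay at $\Gamma$ and Harnack chains. The inequality \eqref{h2} holds because $h_i(x,u)\Lambda_i(u)$ is comparable to the harmonic measure from infinity of $B(\bar x,u)$. We use \eqref{h2} only in Section \ref{cor}.

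Write $k_c=A_1e^{-c\Phi_1}+A_2e^{-c\Phi_2}$. The following facts are immediate from \eqref{h1} and the definitions.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item $h_i(x,u)\le C(1+\rho(\bar x,\bar y)/u)^Nh_i(y,u)$, and $a_i(x,2u)\approx a_i(x,u)$.
\item $a_i(x)\ge c\eps_i(r)$. Moreover $a_i(x)\approx\eps_i(r)$ if $\delta_j(x)\ge cr$, and $a_i(x,u)\approx1$ if $\delta_i(x)\ge cu$.
\item $A_i(2t,x,y)\approx A_i(t,x,y)$. (If the names $S,F$ change between $t$ and $2t$, then $r_1\approx r_2\approx R$.) Hence, given $c$ and $C$, there is $M$ with $k_c(t,\cdot,\cdot)\le C'k_C(Mt,\cdot,\cdot)$.
\end{enumerate}
Also $a_i(x)\approx a_i(z)$ when $x$ is close enough to $z\in\Gamma$. By continuity of $p$, it therefore suffices to prove Theorem \ref{main} for $x,y\in\Omega$.

\section{Hitting estimate}\label{hit}
Fix $\tau>0$. In this section $r_i,S,F,r,R,a_i,A_i$ refer to time $\tau$. Kill $X$ at rate $W_\tau=\tau^{-1}{\bf 1}_{D_{2\tau}}$. Let $\zeta$ be the killing time and $p^\tau$ the heat kernel of the killed process. Put $T_u=\sigma_{\{\delta_F\ge u\}}$.

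\begin{Lem}\label{life}
\begin{enumerate}
\item $\EE_x\zeta\le C\tau$.
\item $\EE_x\exp(cX^*_{T_u\wedge\zeta}/u)\le C$ for $u\ge r$, and $\EE_x\exp(cX^*_\zeta/r_F)\le C$.
\item $\PP_z(T_u<\zeta)\le C(R/u)^c$ for $z\in\Gamma$ and $R\le u\le r_F$.
\end{enumerate}
\end{Lem}
\begin{proof}
From a point of $D_\tau\cap\Omega_i$, climbing shows that the process is killed within time $C\tau$ and distance $Cr_i$ with probability at least $c$. With Lemma \ref{exit}, this gives (ii). It also reduces (i) to $\EE_x\sigma_{D_\tau}\le C\tau$.

By Lemma \ref{exit}, the mean time spent in $\Omega_F$ before $\sigma_{D_\tau}$, and that spent in $\Omega_S$ before $\sigma_r$, are at most $C\tau$. The remaining time in $\Omega_S$ is spent in cycles which start at a point $y$ with $\delta_F(y)=r/2$ and end at $\sigma_r$. By \eqref{green} and Lemma \ref{exit},
$$\int_{\Omega_S}G_{\{\delta<r\}}(y,w)\,m(dw)\le\frac C{\Lambda_F(r)}\int_{\Omega_S}e^{-c\rho(y,w)/r}m(dw)\le C\tau\frac{\Lambda_S(r)}{\Lambda_F(r)}.$$
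So each cycle contributes at most $C\tau\eps_S(r)$ on average. By Lemma \ref{cross}(iii), it ends in $D_\tau$ with probability at least $c\eps_S(r)$. This proves (i).

For (iii) we may assume $R<r_F$. Let $v\ge R$. The definition of $R$ gives
$$(v/r)^{d_0}\Lambda_S(r)\ge c\Lambda(v).$$
Let $K=\{\delta_S\ge r\}\cap\overline B(z,Cv)$, and let $f$ be its equilibrium potential in $B=B(z,C'v)$, with $C'$ large. We claim that ${\rm Cap}_B(K)\ge c\Lambda(v)$.

If $f\ge1/2$ on half of the $\nu$-mass of $B(z,v)$, apply \eqref{tr} in both pieces, with balls outside $B$. Otherwise there are $c(v/r)^{d_0}$ balls of radius $r$, centred at $r$-separated points of $\Gamma$, in each of which $f<1/2$ on a fixed fraction of the $\nu$-mass. Apply \eqref{tr} in $E_S$ to each of them, with a ball contained in $K$. This proves the claim.

By Lemma \ref{cross}(ii), a process started in $B(z,v)$ hits $K$ and is killed before leaving $B(z,C''v)$ with probability at least $c$. Iterating over a geometric sequence of radii between $R$ and $u$ gives (iii).
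\end{proof}

By (i), there is $c_0>0$ such that $\EE_xe^{8\lambda\zeta}\le C$ for $\lambda=c_0/\tau$. Put
$$q^\tau(s,x,y)=e^{\lambda s}p^\tau(s,x,y),\qquad\HH_x^T[f]=\EE_x\big[e^{\lambda T}f(X_T);\,T<\zeta\big].$$
We regard $\HH^T_x$ as a measure, and call such expectations \emph{weights}. Let $\wG=\int_0^\infty q^\tau ds$, and let $\wG_u$ be the same kernel for the process also killed at $T_u$.

By the Cauchy--Schwarz inequality, an event of probability $P$ has weight at most $CP^{1/2}$. So the exponential tails in Lemmas \ref{exit} and \ref{life} hold for weights. For the same reason, \eqref{green} holds for weights and weighted Green functions when $u\le r_i$. If $u\approx r_i$, the restriction on the depth of $U$ is unnecessary, by Lemma \ref{life}(i).

\begin{Lem}\label{rev}
Let $y\in\Omega_j$. Suppose either that $T=\sigma_u$ and $u/2\le\delta(y)\le u\le r$, or that $j=S$, $u=r\le\delta(y)$ and $T=T_r$. Then, for $n\ge0$,
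$$\HH^T_y\big(\Omega_i\setminus B(y,nu)\big)\le C\eps_i(u)e^{-cn}.$$
\end{Lem}
\begin{proof}
Cover $\{\delta_i=u\}$ with bounded overlap by balls $Q(y',u)$. Let $U$ be $\{\delta<2u\}$ in the first case and $\{\delta_F<2r\}$ in the second. The weight of hitting $Q(y',u)$ from $y$ before leaving $U$ is at most $Ce^{-c\rho(y,y')/u}$. By \eqref{green} and symmetry, it is also at most $C\Lambda_i(u)/\Lambda_j(u)$ times the weight of hitting $Q(y,u/2)$ from $y'$, which obeys the same bound. Sum over $y'$.
\end{proof}

\begin{Prop}\label{hitting}
Let $x\in\Omega$ and $n\ge0$.
\begin{enumerate}
\item If $\delta(x)\le r$, then $\HH^{\sigma_r}_x(\Omega_i\setminus B(x,nr))\le Ca_i(x)e^{-cn}$.
\item If $r\le u\le r_F$ and $\delta_F(x)\le u$, then
$$\HH^{T_u}_x(E\setminus B(x,nu))\le Ca_F(x,u)e^{-cn-c\delta_S(x)/r}.$$
\end{enumerate}
\end{Prop}
\begin{proof}
Write $h=h_i$ and $\psi_y=\exp(\eta\rho(y,\cdot)/u)$, where $\eta>0$ is small. In (i) we take $u=r$, and in (ii) we take $i=F$.

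\noindent{\bf Step 1} (one dyadic step). Let $\delta_i(y)=v\le u/2$. Let $T=\sigma_{2v}$ in case (i), and $T=T_{2v}$ with $v\ge r$ in case (ii). Put $b(2v)=\sup_{z\in\Gamma}\PP_z(T<\zeta,\,X_T\in\Omega_i)$. We claim that
\begin{equation}\label{step}
\HH^T_y[\psi_yh]\le\big(1+Cv/u+Cb(2v)^{1/2}\big)h(y).
\end{equation}
We have $h(X_T)\le Ch(y)(1+X_T^*/v)^N$, and optional stopping gives $\EE_y[h(X_T);T<\sigma_\Gamma]=h(y)$. By Lemma \ref{exit}, $T\wedge\sigma_\Gamma$ has mean at most $C\Psi_i(v)\le C\tau v/u$, and hence exponential moments on this scale. So H\"older's inequality shows that inserting the factor $e^{\lambda T}\psi_y(X_T)$ adds at most $Ch(y)v/u$. The event $\{\sigma_\Gamma<T<\zeta,\ X_T\in\Omega_i\}$ has probability at most $b(2v)$, and the Cauchy--Schwarz inequality bounds its contribution. This proves \eqref{step}.

\noindent{\bf Step 2} (proof of (i)). Let $v$ run over the numbers $2^{-l}r\ge\delta(x)$, $l\ge0$, and let $v_0$ be the smallest. Put
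$$I(v)=\HH^{\sigma_v}_x[\psi_xh],\qquad H=h(x)+\sum_v\eps_i(v)h(x,v)\approx a_i(x)h(x,r).$$
By (P1), it suffices to prove
\begin{equation}\label{I1}I(r)\le CH.\end{equation}
Lemma \ref{exit} gives the trivial bound $I(v)\le Ch(x,v)$. Lemma \ref{rev} and \eqref{step} give
\begin{gather*}
I(v_0)\le Ch(x)+C\eps_i(v_0)h(x,v_0),\\
I(2v)\le\big(1+Cv/r+Cb(2v)^{1/2}\big)I(v)+C\eps_i(v)h(x,v).
\end{gather*}
Lemmas \ref{cross}(iii) and \ref{rev} give $b(2v)\le(1-c)b(v)+C\eps_i(v)$ for all $v\le r/2$. Thus $b(v)\le C\sum_{l\ge1}(1-c)^l\eps_i(2^{-l}v)$.

Suppose $\alpha_i>\alpha_j$. Then $\eps_i(v)\approx1\wedge(v_1/v)^{\alpha_i-\alpha_j}$ for some $v_1$, and $b(v)\le C(v_1/v)^c$. Start the recursion at the level nearest to $(v_0\vee v_1)\wedge r$. There $I\le CH$, by the trivial bound or the bound on $I(v_0)$. The product of the remaining factors is bounded, so \eqref{I1} holds.

Suppose $\alpha_i\le\alpha_j$. Then $\eps_i$ is nondecreasing, so $b(v)\le C\eps$, where $\eps=\eps_i(r)$. If $\eps$ is bounded below, the trivial bound suffices. If $\eps$ is small, the recursion and \eqref{h1} give
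$$I(r)\le CJ^{C\sqrt\eps}h(x)+C\eps h(x,r),\qquad J=r/v_0.$$
Considering $J\le\eps^{-2/\theta}$ and $J>\eps^{-2/\theta}$ separately, we get $J^{C\sqrt\eps}\le C(1+\eps J^\theta)$. Since $J^\theta h(x)\le Ch(x,r)$, \eqref{I1} follows again.

\noindent{\bf Step 3} (proof of (ii)). For $u=r$, use (i), Lemma \ref{rev}, (P2) and $\rho(x,X_{T_r})\ge\delta_S(x)$. By the strong Markov property at $T_r$ and (P1), it remains to treat $x$ with $r\le\delta_F(x)\le u$. It suffices to show that
\begin{equation}\label{I2}
\HH_x^{T_u}[\psi_xh]\le Ch\big(x,(R\vee\delta(x))\wedge u\big).
\end{equation}
If $u\le R$, this is Lemma \ref{life}(ii). Otherwise use that lemma at the smallest level $2^{-l}u\ge R\vee\delta(x)$, and iterate \eqref{step}. The product of the factors is bounded by Lemma \ref{life}(iii).
\end{proof}

Put $L_i(\tau)=(\rho(x,w)+e_i)/r_i+e_i/r_j$, where $e_i=\delta_j(x)+\delta_j(w)$.

\begin{Prop}\label{G}
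Let $w\in D_\tau\cap\Omega_l$, $x\in\Omega$ and $\rho(x,w)\ge r_l/5$. Then
$$\wG_r(x,w)\le C\tau A_Se^{-cL_S(\tau)},\qquad(\wG-\wG_r)(x,w)\le C\tau A_Fe^{-cL_F(\tau)}.$$
\end{Prop}
\begin{proof}
Let $r\le u\le r_F$, $u\le\delta_F(y)\le2u$ and $\rho(x,y)\ge u/10$. We claim that
\begin{equation}\label{G1}
\wG_{4u}(x,y)\le C\frac{a_F(x,u)}{\Lambda_F(u)}\exp\Big(-c\frac{\rho(x,y)}u-c\frac{\delta_S(x)}r\Big).
\end{equation}
By \eqref{green}, we must bound the weight of hitting $Q(y,u)$ before $T_{4u}$. For paths which hit it after $T_u$, use Proposition \ref{hitting}(ii) and Lemma \ref{life}(ii). By climbing, the other paths have weight at most $C\HH^{T_u}_x(B(y,Cu))$. This proves \eqref{G1}. If $u\ge r_F/2$, the same proof gives \eqref{G1} for $\wG$ and every $y$ with $\delta_F(y)\ge u$. This settles the case $l=F$, in which $\wG_r(x,w)=0$.

Let $l=S$. The same argument with Proposition \ref{hitting}(i) gives
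$$\wG_r(x,w)\le Ca_S(x)\Lambda_S(r)^{-1}e^{-c\rho(x,w)/r}.$$
The left side vanishes unless $e_S<r$, so the first bound follows.

For $u=2^nr\le r_F$, we have $(\wG_{2u}-\wG_u)(x,w)=\int\wG_{2u}(w,y)\,\HH_x^{T_u}(dy)$. Proposition \ref{hitting}(ii) and \eqref{G1} give
\begin{equation}\label{G2}
(\wG_{2u}-\wG_u)(x,w)\le C\frac{a_F(x,u)a_F(w,u)}{\Lambda_F(u)}\exp\Big(-c\frac{\rho(x,w)}u-c\frac{e_F}r\Big).
\end{equation}
For the largest such $u$, we may replace $\wG_{2u}$ by $\wG$. Sum over $u$. By (P1), the terms with $u<\rho(x,w)\wedge r_F$ are controlled by the term with $u\approx\rho(x,w)\wedge r_F$, after decreasing $c$. This gives the second bound.
\end{proof}

\section{Lower estimate}\label{low}
We keep the notation of Section \ref{hit}, with $\phi_i$ also taken at time $\tau$.

\begin{Lem}\label{reach}
There is $M>1$ with the following property. Let $r\le u\le r_i$, $x\in\Omega$, $\delta_i(x)\le u$ and $T=\sigma_{\{\delta_i\ge u\}}$. Then
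$$\PP_x\big(T\le M\tau,\ \rho(x,X_T)\le Mu+\delta_j(x)\big)\ge ca_i(x,u)e^{-C\phi_1(\delta_j(x))-C\phi_2(\delta_j(x))}.$$
\end{Lem}
\begin{proof}
{\bf Step 1} ($u=r$ and $\delta_j(x)\le r/2$). Use the notation of Step 2 in the proof of Proposition \ref{hitting}, and put $I_0(v)=\EE_xh(X_{\sigma_v})$. By optional stopping and Lemma \ref{cross}(iii),
$$I_0(v_0)\ge h(x),\qquad I_0(2v)\ge I_0(v)+c\eps_i(v)h(x,v).$$
Hence $I_0(r)\ge cH$. By \eqref{I1}, the paths with $\sigma_r>M\tau$ or $\rho(x,X_{\sigma_r})>Mr$ contribute at most $Ce^{-cM}H$ to $I_0(r)$. For large $M$, the claim follows from (P1).

\noindent{\bf Step 2} ($i=F$ and $r\le\delta_F(x)\le u$). We show that
\begin{equation}\label{I3}
\EE_x[h(X_{T_u});T_u<\zeta]\ge ch\big(x,(R\vee\delta(x))\wedge u\big).
\end{equation}
The left side is at least $h(x)$ by optional stopping. So we may assume $\delta(x)<c_2R$ with $c_2$ small. Then $\eps_F(r)\ge c$ and $\eps_S(r)\le(r/R)^{\alpha_F}$. Let $v=u\wedge c_2R$. By \eqref{G2} and (A3), with the sum over dyadic $u'\in[r,v]$,
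$$\PP_x(\zeta<T_v)\le\frac1\tau\int_{D_\tau\cap\Omega_S}\wG_v(x,w)\,m(dw)\le C\sum_{u'}\frac{(u'/r)^{d_0}\Lambda_S(r)}{\Lambda_F(u')}\le C\Big(\frac vR\Big)^{\alpha_F}\le\frac12 .$$
By Lemma \ref{life}(ii), with probability at least $1/4$ the process reaches depth $v$ in $\Omega_F$ alive and within distance $Cv$. Optional stopping from there gives \eqref{I3}. Compare \eqref{I3} with \eqref{I2} as in Step 1 to get the claim.

\noindent{\bf Step 3} (general case). If $\delta_j(x)>r/2$, first follow the geodesic from $x$ towards $\bar x$, down to depth about $r/4$, in time $\tau$. By chaining (F3), this has probability at least $c(r/\delta(x))^Ne^{-C\phi_j(\delta(x))}$. The first factor is at least $ce^{-\phi_S(\delta(x))}$. Now combine Steps 1 and 2 by the strong Markov property, using (P1) and (P2).
\end{proof}

\begin{Prop}\label{lowG}
For all $x,w\in\Omega$ and $t>0$, $\ \int_0^tp(s,x,w)\,ds\ge c\,t\,k_C(t,x,w)$.
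\end{Prop}
\begin{proof}
Take $\tau=t/(3M)$. By (P3), it suffices to prove the bound with $k_C(\tau,x,w)$.

Let $y,y'\in\Omega_i$ have depth at least $r_i$. Chaining (F3) along a curve from (A2) gives
$$\int_0^\tau p(s,y,y')\,ds\ge c\Lambda_i(r_i)^{-1}e^{-C\phi_i(\rho(y,y'))}.$$
Apply Lemma \ref{reach} with $u=r_i$ at both $x$ and $w$; if a point is already at depth $r_i$ in $\Omega_i$, use (P2) instead. By the strong Markov property and symmetry, $\int_0^tp\,ds$ is at least
\begin{equation}\label{term}
c\,a_i(x,u)a_i(w,u)\Lambda_i(u)^{-1}e^{-C\Phi_i}
\end{equation}
with $u=r_i$. This gives the $i$-th term of $k$, unless $i=F$ and $w\in\Omega_S$.

In that case, let $u$ be dyadic with $\rho(x,w)\vee e_F\vee r\le u\le r_F$. Apply Lemma \ref{reach} at level $u$ to both points. The two points reached are at depth $u$ and within distance $Cu$ of each other. Between them, the heat kernel of the process killed at $T_{C'u}$ has integral at least $c/\Lambda_F(u)$ over $[0,\tau]$. So the paths whose maximal depth in $\Omega_F$ lies in $[u,C'u]$ contribute at least \eqref{term}. These sets of paths have bounded overlap, so we may sum over $u$.

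The part of the integral defining $A_F$ with $u<e_F$ is, by (P1), at most $C(1+e_F/r)^N$ times the term with $u\approx(e_F\vee r)\wedge r_F$. This factor is absorbed by increasing $C$ in $e^{-C\Phi_F}$.
\end{proof}

\begin{Prop}\label{lowp}
Let $\tau\le t$, $n=t/\tau$ and $w\in D_\tau\cap\Omega_l$. Let $w^*\in\Omega_l$ satisfy $\delta(w^*)\ge cr_l(t)$ and $\rho(w,w^*)\le Cr_l(t)$. Then
$$p(2t,x,w^*)\ge cn^{-N}k_C(t,x,w)\qquad(x\in\Omega).$$
\end{Prop}
\begin{proof}
If $\rho(x,w)<r_l(\tau)/5$, replace $w$ by a point at distance $0.45\,r_l(\tau)$ from it. By (P1), this changes $k(t,x,w)$ only in the sense of $\asymp$. So we may assume $\rho(x,w)\ge r_l(\tau)/5$ and $\delta(w)\ge r_l(\tau)/2$.

Near $w$, the function $p(\cdot,x,\cdot)$, extended by zero to negative times, solves the heat equation. A parabolic Harnack chain with $O(1+\log n)$ steps gives $p(s,x,w)\le Cn^Np(2t,x,w^*)$ for all $s\le t$. Integrate in $s$ and use Proposition \ref{lowG}.
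\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
For (i), take $\tau=t$ and $w^*=w$ in Proposition \ref{lowp}, and use (P3). For (ii), use
$$p(t,x,y)\ge\int_{D_t}p(t/2,x,w)p(t/2,y,w)\,m(dw),$$
together with (i) and $D_t\subset D_{t/2}$.
\end{proof}

\section{Upper estimate}\label{up}
Proposition \ref{G} has exponential tails, and we need sub-Gaussian ones. The usual optimization over $\tau$ is not enough, because the two terms of $k$ call for different values of $\tau$. We therefore separate the paths first.

\begin{Prop}\label{subG}
There is $M>1$ with the following property. Let $\tau\le t$, $n=t/\tau$, $w\in D_\tau\cap\Omega_l$, $x\in\Omega$ and $\rho:=\rho(x,w)\ge r_l(\tau)/5$. Then
\begin{equation}\label{goal}
\int_0^{2t}q^\tau(s,x,w)\,ds\le C\tau n^N\sum_{i=1,2}A_i(t,x,w)\,e^{-c(\Phi_i(t,x,w)-Mn)_+}.
\end{equation}
\end{Prop}
\begin{proof}
Let $B_i$ be the $i$-th term on the right. We take $\phi_i$ and $\Phi_i$ at time $t$. Let $n'\ge n$ and $\tau'=t/n'$. For $s\le2t$ we have $q^\tau\le e^{Cn'}q^{\tau'}$, and this remains true when both kernels are restricted to a set of paths. Also
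\begin{equation}\label{scale}
u/r_i(\tau')=n'\big(\phi_i(u)/n'\big)^{1-1/\beta_i}.
\end{equation}
Since $\beta_1,\beta_2\ge2$, it follows that $L_i(\tau')\ge c(n'\Phi_i)^{1/2}$ whenever $\Phi_i\ge n'$.

Put $n_i=n\vee(\Phi_i/M)$ and $\tau_i=t/n_i$. Put $\Theta_i=1$ if $n_i=n$, and $\Theta_i=e^{Cn_i}$ otherwise. Then $q^\tau\le\Theta_iq^{\tau_i}$. If $n_i>n$, then $L_i(\tau_i)\ge c\sqrt M\,n_i$. So, for large $M$, (P3) gives
\begin{equation}\label{one}
\Theta_i\,\tau_iA_i(\tau_i,x,w)\,e^{-cL_i(\tau_i)}\le CB_i .
\end{equation}

\noindent{\bf Case 1} ($\rho\le\delta(w)/4$). Work at time scale $\tau_l$, where $A_l\approx1/V_l(r_l)$ and $L_l=\rho/r_l$. If $\rho\ge Cr_l$, the ball $B(x,\rho/2)$ lies in the killing region, so the weight of leaving it is at most $Ce^{-c\rho/r_l}$. Hence \eqref{green} gives $\wG(x,w)\le C\tau_lA_le^{-cL_l}$ for all $\rho$ in this case. Now apply \eqref{one}.

From now on $\rho>\delta(w)/4$, so that $e_1,e_2\le C\rho$. Number the pieces so that $n_1\le n_2$. Let $M'$ be large compared with $M^2$.

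\noindent{\bf Case 2} ($n_2\le M'n_1$). Apply Proposition \ref{G} at time scale $\tau_1$. The term with index $1$ is bounded by \eqref{one}. So is the term with index $2$ if $n_2=n$. If $n_2>n$, then $Mn_1\le\Phi_2\le MM'n_1$, and $L_2(\tau_1)\ge c\sqrt M\,n_1$. So this term is again at most $CB_2$.

\noindent{\bf Case 3} ($n_2>M'n_1$). We have $\phi_1(\rho)\le Mn_1$ and $Mn_2=\Phi_2\le C\phi_1(\rho)+C\phi_2(\rho)$. Hence $\phi_2(\rho)\ge n_2$. By \eqref{scale},
$$\frac\rho{r_2(\tau_1)}\ge\sqrt{n_1n_2}>Mn_1\ge\frac\rho{r_1(\tau_1)},\qquad\frac\rho{r_2(\tau_2)}\ge n_2>\frac\rho{r_1(\tau_2)}.$$
Thus $S=2$ and $F=1$ at both times $\tau_1$ and $\tau_2$. Put $r=r_2(\tau_1)$ and $u=r_2(\tau_2)$. Then $1\le r/u\le\rho/r$. We divide the paths by their maximal depth in $\Omega_1$.

(a) Depth at least $r$. By Proposition \ref{G} at time scale $\tau_1$ and \eqref{one}, these paths contribute at most $CB_1$.

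(b) Depth less than $u$. By Proposition \ref{G} at time scale $\tau_2$ and \eqref{one}, these paths contribute at most $CB_2$.

(c) Depth in $[u,r)$. Such paths exist only if $w\in\Omega_2$ and $\delta_1(x)<r$. At time scale $\tau_1$, they contribute at most $\Theta_1\int\wG_r(w,y)\,\HH^{T_u}_x(dy)$. By climbing from depth $u$ to depth $r$, and Proposition \ref{hitting}(ii),
$$\HH_x^{T_u}(E\setminus B(x,Jr))\le C(r/u)^Na_F(x)e^{-cJ}\qquad(J\ge0).$$
By a Harnack chain from depth $u$ to depth $r$, and \eqref{G1},
$$\wG_r(w,y)\le C(r/u)^Na_F(w)\Lambda_F(r)^{-1}e^{-c\rho(w,y)/r}.$$
By (P1), $a_F(x)a_F(w)/\Lambda_F(r)\le C(\rho/r)^N\tau_1A_1(\tau_1,x,w)$. All powers of $r/u$ and $\rho/r$ are absorbed by the exponential. So the contribution is at most
$$C\Theta_1\tau_1A_1(\tau_1,x,w)e^{-c\rho/r}.$$
Since $\rho/r\ge\sqrt{M'}\,n_1$ and $\Phi_1\le Mn_1$, this is at most $CB_1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
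{\bf Step 1} (deep points). Let $\tau\le t$, $n=t/\tau$, $w\in D_\tau\cap\Omega_l$ and $Q_w=Q(w,r_l(\tau))$. For every $\eta\in(0,1)$ we have $(\Phi-Mn)_+\ge\eta\Phi-\eta Mn$. So, for small enough $c$, the right side of \eqref{goal} is at most $\tau B(x,w)$, where
$$B(x,w)=Ce^{c_0n/5}k_c(t,x,w).$$
We claim that, after increasing $C$,
\begin{equation}\label{avg}
\begin{aligned}
\frac1{m(Q_w)}\int_{Q_w}q^\tau(s,x,\cdot)\,dm&\le B(x,w)&&(s\le t),\\
\sup_{Q_w}q^\tau(s,x,\cdot)&\le B(x,w)&&(t/2\le s\le t).
\end{aligned}
\end{equation}
If $\rho(x,w)\ge r_l(\tau)/5$, both bounds follow from \eqref{goal} and the parabolic Harnack inequality near $w$. Otherwise (P2) and (P3) give $1/m(Q_w)\le Cn^Nk_c(t,x,w)$. The bounds then follow from $\int q^\tau(s,x,\cdot)\,dm\le C$ and the same Harnack inequality.

Since $W_t\le1/t$, we have $p(t,x,w)\le e\,p^t(t,x,w)$. So \eqref{avg} with $\tau=t$ proves (i).

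\noindent{\bf Step 2} (passing from $D_\tau$ to $D_t$). By (P3) and Proposition \ref{lowp}, there is a constant $M''$ such that
$$k_c(t,x,w)\le Cn^Np(M''t,x,w^*)\le Cn^Nk_{c'}(t,x,w^*)$$
for all $w^*\in D_{M''t}\cap\Omega_l\cap B(w,Cr_l(t))$. The second inequality uses (i). The set of such $w^*$ has measure $\approx V_l(r_l(t))$.

Cover $D_\tau$ with bounded overlap by balls $Q_w$. The balls associated with a given $w^*$ have total measure at most $CV_l(r_l(t))$. For $0<s<t$, one of $s$ and $t-s$ is at least $t/2$. So \eqref{avg} and averaging over $w^*$ give
\begin{equation}\label{conv}
\int_{D_\tau}q^\tau(s,x,\cdot)\,q^\tau(t-s,y,\cdot)\,dm\le\sum_wm(Q_w)B(x,w)B(y,w)\le Ce^{c_0n/2}\mathcal K,
\end{equation}
where $\mathcal K=\int_{D_t}k_{c'}(t,x,w)k_{c'}(t,y,w)\,m(dw)$.

\noindent{\bf Step 3} (summation). We have $0\le W_{\tau/2}-W_\tau\le2\tau^{-1}{\bf 1}_{D_\tau}$. Duhamel's formula and \eqref{conv} give
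$$(p^\tau-p^{\tau/2})(t,x,y)\le\frac2\tau e^{-c_0n}\int_0^t\!\int_{D_\tau}q^\tau(s,x,\cdot)\,q^\tau(t-s,y,\cdot)\,dm\,ds\le Cne^{-c_0n/2}\mathcal K.$$
As $\tau\downarrow0$, $W_\tau\uparrow\infty$ on $\Omega$, and $m(\Gamma)=0$. Hence $p^\tau(t,\cdot,\cdot)\downarrow0$ almost everywhere. Summing over $n=1,2,4,\dots$ gives $p(t,x,y)\le e\,p^t(t,x,y)\le C\mathcal K$ almost everywhere. By continuity of $p$ and (P1), the bound holds everywhere after adjusting the constants. This proves (ii).
\end{proof}

\section{Estimates near the interface}\label{cor}
\begin{proof}[Proof of Corollary \ref{diag}]
Here $S=1$, $F=2$ and $r=t^{1/\beta_1}$. On $(0,1]$, each $\eps_i$ is comparable to a nondecreasing function. So $a_i(z)\approx\eps_i(r)$.

We use Theorem \ref{main}(ii) and split $k(t,z,w)$ into three parts. The first is the term $A_1e^{-\Phi_1}$ for $w\in\Omega_1$. Its square has integral $\approx\eps_1(r)^2/V_1(r)$.

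The second consists of $A_1e^{-\Phi_1}$ for $w\in\Omega_2$, and the part of $A_2e^{-\Phi_2}$ coming from $u\ge R$. By (P2), \eqref{h1} and \eqref{h2}, it is pointwise at most
\begin{equation}\label{rest}C\eps_1(r)^2/V_1(r)+C/(t\Lambda(R)).\end{equation}
Proposition \ref{lowG} and (P3) give $\int k_c(t,z,w)\,m(dw)\le C$. So the integral of its square is also bounded by \eqref{rest}.

In case (i), $\eps_1(r)\approx1$ and $R\approx r$. The remaining part then also obeys \eqref{rest}, and we obtain $p(t,z,z)\approx1/V_1(r)$.

In case (ii), $\eps_2\approx1$ and $\eps_1(r)\approx r^{\alpha_2-\alpha_1}$, which gives the stated value of $R$. The third part comes from $w\in\Omega_1$ and $u\le R$. Extending its range to $u\le2R$ adds a term bounded by \eqref{rest}. Since $V_1(r)/(t^2r^{d_0})=t^{-1-\gamma}$, its square then has integral comparable to
$$t^{-1-\gamma}\int_{B(z,R)}\Big(\int_{\rho(z,z')\vee r}^{2R}u^{\alpha_2-d_0}\frac{du}u\Big)^2\nu(dz')\approx t^{-1-\gamma}\int_r^{2R}u^{2\alpha_2-d_0}\frac{du}u .$$
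The portion $u\approx r$ of the last expression is comparable to $\eps_1(r)^2/V_1(r)$.

It remains to see that $1/(t\Lambda(R))\approx R^{\alpha_2-d_0}/t$ is also a lower bound. If $R<r_2$, it is comparable to the portion $u\approx R$. If $R=r_2$, it is the contribution of $w\in\Omega_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tail}]
Apply Theorem \ref{main}(i). We have $a_S\approx1$ and $a_F\approx\eps_F(r)$ at both points, and $\Phi_F\le C$. By \eqref{h1} and \eqref{h2}, $h_F(x,u)^2\Lambda_F(u)$ grows at least like a positive power of $u$. So the integral defining $A_F$ is comparable to its portion $u\approx\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inst}]
Let $K$ be the unbounded Sierpi\'nski gasket, with corner $o$ and lower edge $K_0\cong[0,\infty)$. Let $E_2=K\times K$, with the product of two Brownian motions \cite{BP}. Then $d_2=\log_29$ and $\beta_2=\log_25$. Let $E_1=[0,\infty)^2$, and identify $[0,\infty)\times\{0\}$ with $K_0\times\{o\}$. Then $d_0=1$, $\alpha_1=1$ and $\alpha_2=\log_2(10/9)\in(0,1)$. To check (A2) for $\Omega_2$, first move the second coordinate away from $o$, using the uniformity of $K\setminus\{o\}$.

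In polar coordinates $(\varrho,\omega)$ on $E_1$, take
$$\cE_1^\vartheta(f)=\int_{E_1}\big(f_\varrho^2+\vartheta^2\varrho^{-2}f_\omega^2\big)\,dx,\qquad\vartheta=1,2.$$
These forms are uniformly elliptic, so (A1) holds and the two glued forms are comparable. The harmonic profile is $h_1=\varrho^\vartheta\sin\omega$.

For large $t$ we have $F=1$, $r_F=\sqrt t$, $R\approx r=t^{1/\beta_2}$ and $\eps_F(r)\approx r^{\alpha_2-1}$. Given $c$, choose $x,y\in\Omega_2$ of depth $\approx r$ which satisfy the hypotheses of Corollary \ref{tail} at both times $t$ and $ct$. Do this with $\bar x$ within distance $Cr$ of the origin and $\rho(x,y)\approx\sqrt t$. Then
$$h_1(x,R)\approx r^\vartheta,\qquad h_1(y,R)\approx r\,t^{(\vartheta-1)/2},\qquad h_1(x,\rho(x,y))\approx t^{\vartheta/2}.$$
The first term in Corollary \ref{tail} is smaller than any power of $t$. So at both times the heat kernel is comparable to $t^{-1}r^{2\alpha_2-2}(r/\sqrt t)^{1+\vartheta}$. The ratio of the values for $\vartheta=1$ and $\vartheta=2$ is of order $\sqrt t/r$, which tends to infinity.
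\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} M. T. Barlow and R. F. Bass, Brownian motion and harmonic analysis on Sierpinski carpets, Canad. J. Math. 51 (1999).
\bibitem{BBK} M. T. Barlow, R. F. Bass and T. Kumagai, Stability of parabolic Harnack inequalities on metric measure spaces, J. Math. Soc. Japan 58 (2006).
\bibitem{BP} M. T. Barlow and E. A. Perkins, Brownian motion on the Sierpi\'nski gasket, Probab. Theory Related Fields 79 (1988).
\bibitem{CC} S. Cao and Z.-Q. Chen, Boundary trace theorems for symmetric reflected diffusions, arXiv:2410.19201.
\bibitem{CL} Z.-Q. Chen and S. Lou, Brownian motion on some spaces with varying dimension, Ann. Probab. 47 (2019).
\bibitem{DS} E. Dautenhahn and L. Saloff-Coste, Heat kernel estimates on book-like graphs, arXiv:2603.04617.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.
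\bibitem{G} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, Mat. Sb. 182 (1991).
\bibitem{GI} A. Grigor'yan and S. Ishiwata, Heat kernel estimates on a connected sum of two copies of $\R^n$ along a surface of revolution, Glob. Stoch. Anal. 2 (2012).
\bibitem{GIS} A. Grigor'yan, S. Ishiwata and L. Saloff-Coste, Heat kernel estimates on connected sums of parabolic manifolds, J. Math. Pures Appl. 113 (2018).
\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Heat kernel on manifolds with ends, Ann. Inst. Fourier 59 (2009).
\bibitem{GyS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, Ast\'erisque 336 (2011).
\bibitem{HK} B. M. Hambly and T. Kumagai, Diffusion processes on fractal fields: heat kernel estimates and large deviations, Probab. Theory Related Fields 127 (2003).
\bibitem{HiK} M. Hino and T. Kumagai, A trace theorem for Dirichlet forms on fractals, J. Funct. Anal. 238 (2006).
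\bibitem{J} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981).
\bibitem{KM} N. Kajino and M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains, arXiv:2312.08546.
\bibitem{K} T. Kumagai, Brownian motion penetrating fractals: an application of the trace theorem of Besov spaces, J. Funct. Anal. 170 (2000).
\bibitem{Li} J. Lierl, The Dirichlet heat kernel in inner uniform domains in fractal-type spaces, Potential Anal. 57 (2022).
\bibitem{Lin} T. Lindstr\o m, Brownian motion penetrating the Sierpinski gasket, in Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals, Longman, 1993.
\bibitem{M} M. Murugan, Heat kernel for reflected diffusion and extension property on uniform domains, Probab. Theory Related Fields 190 (2024).
\bibitem{O} T. Ooi, Heat kernel estimates on spaces with varying dimension, Tohoku Math. J. 74 (2022).
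\bibitem{S} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, Int. Math. Res. Not. (1992).
\end{thebibliography}
\end{document}
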